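\documentclass[amsmath,amssymb,aps,notitlepage]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pa}{\partial}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}

\title{Exact Phononic Rogue Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that rogue waves exist as exact solutions of two phononic lattices, the homogeneous Fermi-Pasta-Ulam-Tsingou (FPUT) lattice and the precompressed diatomic granular crystal. In earlier simulations of these models the wave broke up after reaching its peak. We show that a finite chain, forced only at its boundary, has solutions that follow the Peregrine soliton uniformly for all times and converge to the same periodic background as $t\to\pm\infty$. The forcing differs from that of the background by an arbitrarily small fraction of the background amplitude. The result holds for rogue waves of every order, so the amplification can be arbitrarily large, and for every mass ratio $\rho<1$. For the unforced infinite lattices we obtain such waves on any finite interval of slow time, provided $\rho<3/4$ in the diatomic case. For $\rho\ge 3/4$ we show that the background has an instability that is faster than the modulational one, and we compute its growth rate.
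\end{abstract}

\maketitle

\section{Introduction}

A rogue wave is a large excursion of an otherwise regular wave train that is confined both in space and in time \cite{Kharif}. The standard model of such an event is Peregrine's solution of the focusing nonlinear Schr\"odinger (NLS) equation \cite{Peregrine}, which has been observed in optical fibers \cite{Kibler} and water tanks \cite{Chabchoub}. It rises to three times the height of its background and then returns to that background. It is the first of a family of rational solutions whose $p$th member is amplified by the factor $2p+1$ \cite{AAS,OY,BLM}. These solutions are obtained through integrability. The systems that the NLS equation approximates are usually not integrable, and their backgrounds are modulationally unstable. It is therefore not clear that they have any solution that returns.

Rogue waves in the Fermi-Pasta-Ulam-Tsingou (FPUT) lattice and in diatomic granular crystals \cite{Nesterenko,review} were proposed by Charalampidis, Lee, Kevrekidis and Chong \cite{CLKC}. They derived an NLS equation for each model and simulated the lattice with Peregrine initial data. The peak formed as predicted, but it then split into outgoing waves, which they attributed to modulational instability. They also noted that experiments control the ends of a chain far better than its interior, and left open how to excite the wave under this constraint. Later studies have treated chains with rotational degrees of freedom \cite{Miyazawa22} and quasi-continuum reductions \cite{Yang26}, and mechanical rogue waves have now been observed experimentally \cite{Miyazawa26}. Solutions of perturbed NLS equations that are localized in space and time have been computed numerically in \cite{Ward}.

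Less is known rigorously. The NLS approximation has been justified for monatomic and polyatomic chains when the envelope decays in space \cite{Schn10,CCPS}, which excludes the Peregrine soliton. That soliton has been justified for water waves by Su \cite{Su} and for the cubic Klein-Gordon equation by Schneider and Thorin \cite{ST25}, who have also treated Akhmediev breathers \cite{ST26}. For waves of amplitude $\eps$, these theorems cover a time interval of length $\OO(\eps^{-2})$, so they do not decide whether the wave disappears. To the best of our knowledge, no such theorem is available for FPUT lattices, and none of them has been extended to all times.

The present study gives an all-time result for boundary-driven chains. We construct exact solutions that stay close to a rogue wave of any given order for all $t\in\R$ and converge to the periodic background as $t\to\pm\infty$. The same argument gives solutions of the unforced infinite lattices on intervals of length $\OO(\eps^{-2})$. The main idea is to invert the linearized equation along the chain rather than forward in time, so that temporal instabilities do not enter. Several of the tools are borrowed. The formulation in terms of forces, with the lattice index as the evolution variable, was used by James for breathers \cite{James}. Truncated fundamental solutions and exponential weights are classical \cite{Hormander}, the Wiener algebra appears in NLS error estimates in \cite{CL,ST26}, and our Fourier weight is modeled on Bourgain's spaces \cite{Bourgain}.

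In Sec.~\ref{sec:FPU} we state and prove the results for the homogeneous lattice. In Sec.~\ref{sec:gc} we extend them to the diatomic granular crystal and examine the role of the mass ratio. Sec.~\ref{sec:end} discusses what remains open.

\section{Homogeneous Fermi-Pasta-Ulam-Tsingou Lattices}\label{sec:FPU}

\subsection{Theoretical Set-up}

We consider
\begin{equation}\label{FPU}
\ddot u_n=V'(u_{n+1}-u_n)-V'(u_n-u_{n-1}),\qquad V'(y)=y+K_3y^2+K_4y^3+\cdots,
\end{equation}
where $V$ is real analytic near $0$ and time has been scaled so that $V''(0)=1$. Let $y_n=u_{n+1}-u_n$ be the strain and $f_n=V'(y_n)$ the force. The local inverse of $V'$ is $W(f)=f+\alpha f^2+\beta f^3+\cdots$, with $\alpha=-K_3$ and $\beta=2K_3^2-K_4$. Then
\begin{equation}\label{force}
\pa_t^2W(f_n)=(Df)_n,\qquad (Df)_n=f_{n+1}-2f_n+f_{n-1}.
\end{equation}
Conversely, a solution of Eq.~\eqref{force} with $f_{-n}=f_n$ gives a solution of Eq.~\eqref{FPU} through $u_1=-u_0=W(f_0)/2$ and $u_{n+1}-u_n=W(f_n)$.

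We first construct the background. The sequence $\phi_n=(-1)^n$ satisfies $D\phi=-\omega_0^2\phi$ with $\omega_0=2$. Hence $D\phi^j=-\lambda_j\phi^j$, where $\lambda_j=\omega_0^2$ for odd $j$ and $\lambda_j=0$ for even $j$. We seek
\begin{equation}\label{Y}
Y_n(t)=\sum_{j\in\Z}F_j\,\phi_n^jE^j,\qquad E=e^{i\Omega t},\quad F_{-j}=F_j\in\R,\quad F_0=0,\quad F_1=\eps .
\end{equation}
Equation~\eqref{force} becomes $j^2\Omega^2[W(F)]_j=\lambda_jF_j$ for $j\ge1$, where $[W(F)]_j$ is the $j$th Fourier coefficient of $W(\sum_l F_le^{il\vartheta})$. After division by $\eps j^2\Omega^2$, this is an analytic system for $\Omega$ and $(F_j/\eps)_{j\ge2}$ in the algebra of sequences with $\sum e^{|j|}|F_j|<\infty$. At $\eps=0$ it is solved by $\omega_0$ and the zero sequence. Its linearization there is diagonal, with entries $2/\omega_0$ and $1-\lambda_j/(j\omega_0)^2\ge8/9$.

The implicit function theorem thus gives an exact solution $Y$ that is analytic in $\eps$. The symmetry $(\eps,F_j)\mapsto(-\eps,(-1)^jF_j)$ shows that $\Omega$ is even in $\eps$. By induction, the coefficient of $\eps^l$ in Eq.~\eqref{Y} contains only harmonics with $|j|\le l$ and $j\equiv l \pmod 2$. The first terms are
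\begin{equation}\label{nu3}
F_2=-\alpha\eps^2+\OO(\eps^4),\qquad \Omega=\omega_0+\nu_3\eps^2+\OO(\eps^4),\qquad
\nu_3=\frac{\omega_0}{2}(2\alpha^2-3\beta)=\frac{\omega_0}{2}(3K_4-4K_3^2).
\end{equation}

Modulations of $Y$ in the slow variables $X=\eps n$ and $T=\eps^2t$ are described by
\begin{equation}\label{NLS}
i\pa_TA+\nu_2\pa_X^2A+\nu_3(|A|^2-1)A=0,
\end{equation}
with $\nu_2=1/4$. We call $A$ a \emph{rogue envelope} if it is a smooth solution of Eq.~\eqref{NLS} on $\R^2$, is even in $X$, and satisfies
\begin{equation}\label{decay}
|\pa^a(A-1)|\le \frac{C_a}{1+|X|+|T|}\qquad\text{for every multi-index }a.
\end{equation}
In the focusing case $\nu_2\nu_3>0$, the Peregrine soliton
\[
A_1=1-\frac{4(1+2i\nu_3T)}{1+2(\nu_3/\nu_2)X^2+4\nu_3^2T^2}
\]
is a rogue envelope. So is $A_p=\psi_p\big(\sqrt{\nu_3/(2\nu_2)}\,X,\nu_3T\big)$, where $\psi_p(x,t)$ is the fundamental rogue wave of order $p$ of $i\psi_t+\frac12\psi_{xx}+(|\psi|^2-1)\psi=0$. We use the following known facts. The function $\psi_p$ is even in $x$, and $\psi_p(0,0)=(-1)^p(2p+1)$ \cite{AAS,BLM}. It is a quotient of polynomials whose denominator has no real zeros, and both polynomials have the same top-degree part, a multiple of $(x^2+t^2)^{p(p+1)/2}$ \cite[Secs.~3.3 and 3.5]{OY}. The last property gives Eq.~\eqref{decay}.

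For a rogue envelope $A$ we put
\begin{equation}\label{app}
f^{\rm app}_n(t)=\eps\phi_nA(X,T)E+\eps^2K_3A(X,T)^2E^2+c.c.
\end{equation}
In the two theorems below, $A$ and $L\ge1$ are fixed, $\eps>0$ is sufficiently small, and $C$ does not depend on $\eps$.

\begin{theorem}[driven chain]\label{thm:driven}
Let $N=\lfloor L/\eps\rfloor$. There are real continuous functions $f_n=f_{-n}$, $|n|\le N+1$, that solve Eq.~\eqref{force} for $|n|\le N$ and all $t\in\R$, and satisfy
\[
\sup_{t\in\R}|f_n(t)-f_n^{\rm app}(t)|\le C\eps^3,\qquad \lim_{t\to\pm\infty}\big(f_n(t)-Y_n(t)\big)=0
\]
for all $|n|\le N+1$.
\end{theorem}

Here $f_{\pm(N+1)}$ are the forces applied to the two end particles, and no other particle is forced. The background has amplitude $2\eps+\OO(\eps^2)$, whereas for $A=A_p$ we have $|f_0(0)|=2\eps(2p+1)+\OO(\eps^2)$. The same holds for the strain. By Eq.~\eqref{decay}, the applied force differs from the background force by at most $C_A\eps/L+C\eps^2$, with $C_A$ independent of $L$. For large $L$ and small $\eps$, the peak is thus produced by a drive that is nearly periodic and never much larger than the background.

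\begin{corollary}\label{cor:rest}
For every sufficiently large $t_1$ there are $t_2>t_1$ and a solution $\tilde f$ of the same driven chain such that $\tilde f=f$ for $|t|\le t_1$, $|\tilde f_n|\le2\eps+C\eps^2$ for $|t|\ge t_1$, and the chain is at rest for $|t|\ge t_2$.
\end{corollary}

\begin{theorem}[free lattice]\label{thm:free}
Equation~\eqref{force} has a real solution $f_n=f_{-n}$, for $n\in\Z$ and $|t|\le L/\eps^2$, such that $|f_n(t)-f^{\rm app}_n(t)|\le C\eps^3$ throughout and $f_n(t)-Y_n(t)\to0$ as $|n|\to\infty$.
\end{theorem}

\subsection{Peregrine Approximation}

We prove the two theorems together. Let $Q$ be the set of $(n,t)$ with $|X|\le L$ in the driven case and $|T|\le L$ in the free case. Fix a smooth even function $\zeta_0$ that equals $1$ on $[-2,2]$ and is supported in $[-3,3]$. Put $\zeta=\zeta_0(X/L)$ in the driven case and $\zeta=\zeta_0(T/L)$ in the free case.

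Let $\cA$ be the space of functions $h_n(t)=\int e^{i(kn+\omega t)}\,d\hat h(k,\omega)$, where $\hat h$ is a finite measure on $(\R/2\pi\Z)\times\R$. The norm $\|h\|$ is the total variation of $\hat h$. This is a Banach algebra, and $|h_n(t)|\le\|h\|$. The functions with $\hat h\in L^1$ form a closed ideal $\cA_0$, and they tend to zero as $|n|+|t|\to\infty$ by the Riemann-Lebesgue lemma. A Fourier multiplier acts on $\cA_0$ with norm at most the supremum of its symbol.

If $B\in H^2(\R^2)$, then $B(\eps n,\eps^2t)$ belongs to $\cA_0$, with norm at most $\|\hat B\|_{L^1}\le C\|B\|_{H^2}$ uniformly in $\eps$. Likewise, a smooth compactly supported function of $X$ alone or of $T$ alone is bounded in $\cA$. From now on $\OO(\eps^l)$ refers to the norm of $\cA$.

\begin{lemma}\label{lem:app}
There is a real function $\Psi$, even in $n$, such that $\Psi-Y\in\cA_0$,
\[
\Psi=Y+\eps\phi\,\zeta\big((A-1)E+c.c.\big)+\OO(\eps^2),
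\]
and $|\Psi-f^{\rm app}|\le C\eps^3$ wherever $\zeta=1$. Moreover,
\[
\pa_t^2W(\Psi)-D\Psi=\pa_t^2h_0+g_0\quad\text{on }Q,
\]
where $h_0,g_0\in\cA_0$, $\|h_0\|\le C\eps^5$ and $\|g_0\|\le C\eps^8$.
\end{lemma}

\begin{proof}
Call $\eps^l\phi^jE^jB(X,T)$, with $l\equiv j\pmod2$, a term of type $(l,j)$. Products of terms are terms. The derivative $\pa_t$ acts on $B$ as $ij\Omega+\eps^2\pa_T$, and $D$ acts as
\[
B\mapsto(-1)^j\big(B(X+\eps,T)+B(X-\eps,T)\big)-2B=-\lambda_jB+(-1)^j\eps^2\pa_X^2B+\cdots .
\]
After Taylor expansion, both operations produce terms of types $(l,j),(l+2,j),\dots$. We take $\Psi=Y+Z$ with
\[
Z=\sum_{l=1}^4\ \sum_{|j|\le l,\ j\equiv l}\eps^l\phi^jE^j\,\zeta B_{l,j},\qquad B_{l,-j}=\overline{B_{l,j}},\quad B_{1,1}=A-1,\quad B_{2,0}=B_{3,1}=0.
\]
The remaining amplitudes will be polynomials without constant term in $A-1$, its conjugate and their derivatives. By Eq.~\eqref{decay}, each $\zeta B_{l,j}$ then lies in every Sobolev space $H^s(\R^2)$, so all Taylor remainders can be estimated in $\cA_0$.

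Since $Y$ is exact, the residual equals $\pa_t^2[W(Y+Z)-W(Y)]-DZ$. The bracket is a sum of terms with $|j|\le l\le4$ and a remainder $\OO(\eps^5)$ in $\cA_0$, which we put into $h_0$. We expand the rest of the residual through order $\eps^7$ and put its remainder into $g_0$. We now examine the coefficients on $Q$, where $\zeta=1$.

For $j\ne0$ and $l\le4$, the coefficient of type $(l,j)$ is $(\lambda_j-j^2\omega_0^2)B_{l,j}$ plus a polynomial in amplitudes of lower order and their derivatives. For $|j|\ge2$ the prefactor is nonzero, and we define $B_{l,j}$ so that the coefficient vanishes. In particular $B_{2,2}=-\alpha(A^2-1)$. The coefficient of type $(1,1)$ is zero. That of type $(3,1)$ is
\[
2i\omega_0\pa_TA-2\omega_0\nu_3A+\pa_X^2A-\omega_0^2(3\beta-2\alpha^2)|A|^2A,
\]
which vanishes by Eqs.~\eqref{nu3} and \eqref{NLS}.

For $j=0$ the operator $\pa_t^2$ gains a factor $\eps^4$. The only coefficient below order $\eps^8$ is therefore the one of type $(6,0)$, namely $2\alpha\pa_T^2|A|^2-\pa_X^2B_{4,0}$. The mass and momentum balances of Eq.~\eqref{NLS} give
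\begin{equation}\label{Pi}
\pa_T^2|A|^2=\pa_X^2\Pi,\qquad \Pi=4\nu_2^2|\pa_XA|^2-\nu_2^2\pa_X^2|A|^2-\nu_2\nu_3(|A|^4-1),
\end{equation}
so we take $B_{4,0}=2\alpha\Pi$.

There remain terms with $j\neq0$ and $5\le l\le7$. Such a term $z$ equals $\pa_t^2\big(-z/(j\Omega)^2\big)$ plus terms with the same $j$ and of order at least $l+2$. Applying this identity at most twice, we absorb them into $\pa_t^2h_0+g_0$. All amplitudes are even in $X$, so $\Psi$ is even in $n$.
\end{proof}

\subsection{From Approximate to Exact Solutions}

Let $\Gamma\ge1$ be a parameter. Put $w=e^{\Gamma X}$ in the driven case and $w=e^{\Gamma T}$ in the free case, and let
\[
P=\pa_t^2-D,\qquad P_w=w^{-1}Pw,\qquad \pa_w=w^{-1}\pa_tw .
\]
We write $\xi=(\theta,\omega)$, where $\theta$ is the wavenumber per unit cell; for the homogeneous lattice $\theta=k$. In the next two subsections we construct a Fourier multiplier $G$ and a function $\fm(\xi)$ with the following properties. They hold for $\eps<\eps_0(\Gamma)$, with constants \emph{independent of} $\Gamma$.

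\begin{itemize}
\item[(G1)] $\|G\|\le C\eps^{-4}$, and $P_wGg=g$ on $Q$ for every $g\in\cA_0$ that vanishes outside the support of $\zeta$.
\item[(G2)] The symbol of $\cK=\pa_w^2G$ is bounded by $C\fm$, and $1\le\fm\le C/(\Gamma\eps^2)$.
\item[(G3)] If $\xi'-\xi=(\pi,\pm\omega_0)+(\eps\eta_1,\eps^2\eta_2)$, then $\fm(\xi)\fm(\xi')\le C(1+|\eta|)^4/(\Gamma\eps^2)$.
\end{itemize}

Property (G3) says that a wave and its image under scattering by the background cannot both be strongly resonant. It is what allows us to treat the quadratic nonlinearity.

\begin{lemma}\label{lem:lin}
Assume (G1)--(G3). There is a linear map $(h,g)\mapsto r$ from $\cA_0\times\cA_0$ to $\cA_0$ such that
\[
\pa_t^2\big(W'(\Psi)r+h\big)-Dr+g=0\ \text{ on }Q,\qquad \|r\|\le C\big(\eps^{-2}\|h\|+\eps^{-5}\|g\|\big).
\]
\end{lemma}

\begin{proof}
Let $q=W'(\Psi)-1$. By Lemma~\ref{lem:app},
\[
\zeta q=\eps\phi\,(Ue^{i\omega_0t}+c.c.)+\OO(\eps^2),\qquad U=2\alpha\zeta\big(1+\zeta(A-1)\big)e^{i(\Omega-\omega_0)t}.
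\]
Since $\Omega-\omega_0=\OO(\eps^2)$, we can write $U=\int e^{i(\eta_1X+\eta_2T)}d\hat U(\eta)$ with $\int(1+|\eta|)^2\,d|\hat U|\le C$. Multiplication by a plane wave translates the Fourier transform. We use (G3) for the first part of $\zeta q$ and (G2) for the second. As an operator on $\cA_0$,
\[
\big\|\fm^{1/2}\,\zeta q\,\fm^{1/2}\big\|\le \frac{C\eps}{(\Gamma\eps^2)^{1/2}}+\frac{C\eps^2}{\Gamma\eps^2}\le C\Gamma^{-1/2}.
\]
By (G2), $\cK=\fm^{1/2}\cK_0\fm^{1/2}$ with $\|\cK_0\|\le C$. Fix $\Gamma$ so large that $\|\cK_0\fm^{1/2}\zeta q\,\fm^{1/2}\|\le1/2$. From here on constants may depend on $\Gamma$, and $\|\zeta w^{\pm1}\|\le C$. Consider
\begin{equation}\label{seq}
s+\cK(\zeta qs)=-\cK(\zeta w^{-1}h)-G(\zeta w^{-1}g).
\end{equation}
As an equation for $\tilde s=\fm^{-1/2}s$ it is solved by a Neumann series, and $\|\tilde s\|\le C(\eps^{-1}\|h\|+\eps^{-4}\|g\|)$. Thus $r=\zeta ws$ obeys the stated bound. Applying $P_w$ to Eq.~\eqref{seq} and using (G1), we find $P_ws+\pa_w^2(qs+w^{-1}h)+w^{-1}g=0$ on $Q$. Multiplication by $w$ gives the equation for $r$.
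\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:driven} and \ref{thm:free}, given (G1)--(G3)]
Let $\mathcal R(h,g)$ be the real part, symmetrized in $n$, of the solution in Lemma~\ref{lem:lin}. It obeys the same bound. It also solves the same equation whenever $\pa_t^2h+g$ is real and even on $Q$. Hence, for real and even $r$, the function $f=\Psi+r$ solves Eq.~\eqref{force} on $Q$ if
\[
r=\mathcal R\big(h_0+\mathcal N(r),\,g_0\big),\qquad \mathcal N(r)=W(\Psi+r)-W(\Psi)-W'(\Psi)r .
\]
By the two lemmas, $\|\mathcal R(h_0,g_0)\|\le C_1\eps^3$. On the ball $\|r\|\le2C_1\eps^3$ of real even elements of $\cA_0$, the map $\mathcal N$ has Lipschitz constant $\OO(\eps^3)$, because $W$ is analytic and $\cA$ is an algebra. The right-hand side therefore has Lipschitz constant $\OO(\eps)$ and maps the ball into itself. Its fixed point gives a solution with $|f-\Psi|\le2C_1\eps^3$. Since $Df$ is continuous, $W(f_n)$ is $C^2$ in $t$ on $Q$. Finally $f-Y\in\cA_0$, which gives the limits in both theorems.
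\end{proof}

\subsection{Boundary Driving}\label{sec:driven}

We now construct $G$ in the driven case. The linear waves lie on the curve
\[
\cC=\{(\theta,\omega):\cos\theta=\Delta(\omega)\},\qquad \Delta(\omega)=1-\omega^2/2 .
\]
We call a point of $\cC$ with $|\Delta|=1$ and $\omega\ne0$ an \emph{edge}. Here the edges are $(\pi,\pm\omega_0)$. We use two facts.

\begin{itemize}
\item[(a)] The function $\Delta^2-1$ has simple zeros at the edge frequencies. It has a double zero at $\omega=0$, near which $|\Delta|\le1$.
\item[(b)] If two points of $\cC$ differ by $(\pi,\pm\omega_0)$, then one is the origin and the other is $(\pi,\pm\omega_0)$.
\end{itemize}
Fact (b) follows from the identity $\Delta(a)+\Delta(\omega_0-a)=a(\omega_0-a)$.

Put $\gamma=\Gamma\eps$, $v=e^{\gamma+i\theta}$ and $M=\lceil5L/\eps\rceil$. Then $1/M\le\gamma$ and $M/\gamma\le C/(\Gamma\eps^2)$. The symbol of $P_w$ is
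\[
2\Delta-v-v^{-1}=-v^{-1}(v-z_1)(v-z_2),\qquad z_1z_2=1,\quad z_1+z_2=2\Delta(\omega),\quad |z_1|\ge1\ge|z_2| .
\]
For $\ell=1,2$ let $\chi_\ell=z_\ell/v$ if $|z_\ell|\le e^\gamma$, and $\chi_\ell=v/z_\ell$ otherwise, so that $|\chi_\ell|\le1$. We define $G$ by its symbol,
\[
G=-vR_1R_2,\qquad R_\ell=\frac{1-\chi_\ell^{\ell M}}{v-z_\ell}.
\]
Each $R_\ell$ is a geometric sum of $\ell M$ terms of modulus at most $1$. Hence
\[
|R_\ell|\le\min\Big(2M,\frac{2}{|v-z_\ell|}\Big)\le\frac4{d_\ell},\qquad d_\ell=|v-z_\ell|+\frac1M .
\]
The symbol of $P_wG$ is $(1-\chi_1^M)(1-\chi_2^{2M})$. For each $\omega$, this is the identity plus multiples of shifts by at least $M$ cells. Such shifts move the strip $|X|\le3L$ out of $|X|\le L$, which proves the identity in (G1).

We take $\fm=1+\omega^2/(d_1d_2)$, so that the symbol of $\cK$ is bounded by $C\fm$. Note that $d_2\ge\gamma$ and $d_1+d_2\ge|z_1-z_2|=2|\Delta^2-1|^{1/2}$. If $|\Delta|\le1$, then $|z_1|=1$, and so $d_1\ge\gamma$ as well. Therefore
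\begin{align}
d_1d_2&\ge M^{-1}\max\big(\gamma,|\Delta^2-1|^{1/2}\big),\label{d1}\\
d_1d_2&\ge\gamma\,|\Delta^2-1|^{1/2}\qquad\text{if }|\Delta|\le1,\label{d2}\\
d_1d_2&\ge|2\Delta-v-v^{-1}|\ge2|\Delta-\cos\theta|-C\gamma.\label{d3}
\end{align}
By Eq.~\eqref{d3}, $\fm\le C$ at any fixed distance from $\cC$, including all large $\omega$. By Eq.~\eqref{d1}, both $\fm$ and $|G|$ are at most $CM/\gamma$ everywhere. This completes (G1) and (G2). By Eq.~\eqref{d2} and (a), $\fm\le C/\gamma$ outside any fixed neighborhood of the edges. The same inequalities and (a) give
\begin{equation}\label{local}
\fm\le1+\frac{C|\omega|}{\gamma}\ \text{ near the origin},\qquad
\fm\le\frac{CM}{\gamma+|\omega\mp\omega_0|^{1/2}}\ \text{ near }(\pi,\pm\omega_0).
\end{equation}

For $|\eta|>\eps^{-1/2}$, (G3) follows from (G2). Let $|\eta|\le\eps^{-1/2}$. We claim that $\fm(\xi)\fm(\xi')\le CM/\gamma$. If neither point is near an edge, the product is at most $C/\gamma^2\le CM/\gamma$. Otherwise we may suppose that $\xi$ is near an edge, and by (b) there are two possibilities.

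In the first, $\xi'$ is at a fixed distance from $\cC$, and the claim follows from $\fm(\xi')\le C$. In the second, $\xi$ is near $(\pi,\pm\omega_0)$ and $\xi'$ is near the origin. With $\delta=|\omega\mp\omega_0|$ we then have $|\omega'|\le\delta+\eps\le\delta+\gamma$, and Eq.~\eqref{local} gives
\[
\fm(\xi)\fm(\xi')\le \frac{CM(1+\delta/\gamma)}{\gamma+\delta^{1/2}}\le \frac{CM}{\gamma}.
\]
This proves (G3) and completes the proof of Theorem~\ref{thm:driven}.

\begin{proof}[Proof of Corollary~\ref{cor:rest}]
We use the flatness property of control theory \cite{Fliess,MRR}. For even solutions, Eq.~\eqref{force} is the recursion
\[
f_1=f_0+\tfrac12\pa_t^2W(f_0),\qquad f_{n+1}=2f_n-f_{n-1}+\pa_t^2W(f_n).
\]
Thus $f_0(t),\dots,f_{N+1}(t)$ are smooth functions of the jet $(f_0,\pa_tf_0,\dots,\pa_t^{2N+2}f_0)(t)$. Any function $\tilde f_0$ whose jet stays close to the jets of $f_0$ or of the backgrounds generates a solution in this way. Here $\eps$ and $N$ are fixed.

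Working inward from $|n|=N+1$, Eq.~\eqref{force} and interpolation give two more derivatives of $f_n-Y_n$ at each site, all tending to zero as $t\to\pm\infty$. So the jet of $f_0-Y_0$ tends to zero. For large $t_1$ we cut off $f_0-Y_0$ smoothly on $t_1\le|t|\le t_1+1$. This changes the solution by less than $\eps^2$ and makes it equal to $Y$ afterwards.

Next we replace the amplitude $\eps$ in $Y_0$ by a smooth function $e(t)$ that decreases to $0$ over a long time $\tau$, and the phase $\Omega t$ by $\int\Omega(e(t))\,dt$. At each time the resulting jet is within $\OO(1/\tau)$ of the jet of a background of amplitude $e(t)$. For large $\tau$ the bound on $\tilde f$ follows. Once $e=0$, all forces and displacements vanish.
\end{proof}

\subsection{The Infinite Lattice}\label{sec:free}

In the free case put $\gamma=\Gamma\eps^2$ and $\tilde\omega=\omega-i\gamma$, and let $\varpi(\theta)=2|\sin(\theta/2)|$ be the dispersion relation. The operator $P_w$ is invertible, and $G=P_w^{-1}$ has the symbol $(\varpi^2-\tilde\omega^2)^{-1}$. Let $d=\big||\omega|-\varpi(\theta)\big|$. One of the factors $|\varpi\pm\tilde\omega|$ is at least $|\tilde\omega|$, and the other equals $(d^2+\gamma^2)^{1/2}$. Since $\gamma\le|\tilde\omega|\le\varpi+d+\gamma$, properties (G1) and (G2) hold with
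\[
\fm=1+\frac{\varpi(\theta)}{d+\gamma}.
\]

To prove (G3), let primes denote values at $\xi'$, and put $\mathcal D=\min|\omega_0\pm\varpi\pm\varpi'|$, the minimum being over both signs. We claim that
\begin{equation}\label{transp}
\varpi\varpi'\le C(\mathcal D+\eps^2\eta_1^2).
\end{equation}
This is trivial unless $\eps\eta_1$ is small. In that case (b) and compactness show that $\mathcal D$ is bounded below unless $\theta$ or $\theta'$ is near $0$. If $\theta$ is near $0$, then $\varpi\ge c|\theta|$ and $|\varpi'-\omega_0|\le C(\theta^2+\eps^2\eta_1^2)$. Hence $\mathcal D\ge\varpi/2-C\eps^2\eta_1^2$, which gives Eq.~\eqref{transp}. The case of $\theta'$ near $0$ is symmetric.

Now $\mathcal D\le d+d'+\eps^2|\eta_2|$ and $\eps^2\le\gamma$, so
\[
\frac{\varpi\varpi'}{(d+\gamma)(d'+\gamma)}\le C(1+|\eta|)^2\,\frac{(d+\gamma)+(d'+\gamma)}{(d+\gamma)(d'+\gamma)}\le\frac{C(1+|\eta|)^2}{\gamma}.
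\]
The other terms in $\fm(\xi)\fm(\xi')$ are at most $C/\gamma$. This proves (G3) and completes the proof of Theorem~\ref{thm:free}.

\section{Diatomic Granular Crystal}\label{sec:gc}

\subsection{Theoretical Set-up}

We now multiply the left-hand side of Eq.~\eqref{FPU} by a mass $m_n$, equal to $1$ for even $n$ and to $\rho\in(0,1)$ for odd $n$. Any analytic $V$ is allowed. The precompressed Hertzian chain of \cite{CLKC} corresponds, after scaling, to
\[
V'(y)=\tfrac23\big(1-[1-y]_+^{3/2}\big),\qquad K_3=-\tfrac14,\quad K_4=-\tfrac1{24}.
\]
With $\mu=1/\rho$, the forces satisfy Eq.~\eqref{force} with
\[
(Df)_n=\frac{f_{n+1}-f_n}{m_{n+1}}-\frac{f_n-f_{n-1}}{m_n}.
\]
The squared frequencies of the acoustic and optical branches are
\[
\varpi_\mp(\theta)^2=1+\mu\mp|1+\mu e^{i\theta}|,\qquad\theta=2k .
\]
They fill the bands $[0,2]$ and $[2\mu,2+2\mu]$. As in \cite{CLKC}, the carrier is the bottom of the optical band:
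\[
\omega_0=\sqrt{2\mu},\qquad \phi_n=\sqrt2\cos\frac{\pi(2n+1)}4\in\{\pm1\},\qquad D\phi=-\omega_0^2\phi .
\]
The construction of $Y$ used only $\phi^2=1$, $D\phi=-\omega_0^2\phi$ and $D1=0$. It therefore applies unchanged, as does Eq.~\eqref{nu3}. In Eq.~\eqref{NLS} we now take
\[
\nu_2=-\frac{\omega_0}{2(\mu-1)}.
\]
For Hertzian contacts $\nu_3=-3\omega_0/16$, so the equation is focusing and all the $A_p$ are rogue envelopes.

We set $X=\eps(n+\frac12)$ and $\sigma_n=(-1)^n$, and add to $f^{\rm app}$ the term
\[
\eps^2\sigma_n\phi_n\,\frac{\mu+1}{2(\mu-1)}\,\pa_XA\,E+c.c.
\]
A solution is now called even if $f_{-1-n}=f_n$. Its displacements are given by $u_0=0$ and $u_{n+1}-u_n=W(f_n)$, so the heavy bead at $n=0$ can be replaced by a fixed wall.

\begin{theorem}\label{thm:dimer}
Fix a rogue envelope $A$ and $L\ge1$, and let $\eps$ be sufficiently small.
\begin{itemize}
\item[(i)] For every $\rho\in(0,1)$, the conclusions of Theorem~\ref{thm:driven} and Corollary~\ref{cor:rest} hold for the bonds $0\le n\le N=\lfloor L/\eps-\frac12\rfloor$, with a fixed wall at one end and a single applied force $f_{N+1}$ at the other.
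\item[(ii)] For $\rho<3/4$, the conclusion of Theorem~\ref{thm:free} holds for even solutions of the infinite diatomic lattice.
\end{itemize}
\end{theorem}

\subsection{Peregrine Solutions}

To prove Theorem~\ref{thm:dimer} we must re-establish Lemma~\ref{lem:app} and (G1)--(G3).

\emph{The approximation.} For $\chi\in\{1,\sigma,\phi,\sigma\phi\}$, direct substitution gives
\begin{equation}\label{Dexp}
D(\chi B)=-(1+\mu)\chi B+e_\chi\,\chi\,\frac{B(X+\eps)+B(X-\eps)}2+o_\chi\,\sigma\chi\,\frac{B(X+\eps)-B(X-\eps)}2,
\end{equation}
where
\[
\begin{array}{c|cccc}
\chi&1&\sigma&\phi&\sigma\phi\\ \hline
e_\chi&\mu+1&-\mu-1&1-\mu&\mu-1\\
o_\chi&\mu-1&1-\mu&-\mu-1&\mu+1\\
\lambda_\chi=1+\mu-e_\chi&0&2+2\mu&2\mu&2
\end{array}
\]
A term of type $(l,j)$ is now $\eps^l\phi^j\sigma^{l-j}E^jB(X,T)$, with no parity restriction. These terms are closed under products, $\pa_t$ and the expansion of Eq.~\eqref{Dexp}. We include in $Z$ all types with $|j|\le l\le4$, and also $(5,0)$ and $(7,0)$. We set $B_{1,1}=A-1$, $B_{3,1}=0$, and $B_{l,0}=0$ for $l\le3$.

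For $j\neq0$, the prefactor of $B_{l,j}$ in the residual is $\lambda_\chi-j^2\omega_0^2$, where $\chi=\phi^j\sigma^{l-j}$. It is nonzero for $|j|\ge2$, since $8\mu>2+2\mu$. It is also nonzero for $|j|=1$ and even $l$, since $\mu\ne1$. These amplitudes are therefore determined as before. In particular,
\[
B_{2,2}=-\alpha(A^2-1),\qquad B_{2,1}=\frac{\mu+1}{2(\mu-1)}\pa_XA .
\]
In the coefficient of type $(3,1)$, the term $\pa_X^2A$ is replaced by
\[
\frac{\mu-1}{2}\pa_X^2A-(\mu+1)\pa_XB_{2,1}=2\omega_0\nu_2\pa_X^2A,
\]
so this coefficient again vanishes by Eq.~\eqref{NLS}. The coefficients of types $(5,0)$ and $(6,0)$ vanish if
\[
B_{5,0}=\frac{\mu-1}{2(\mu+1)}\pa_XB_{4,0},\qquad \frac{2\mu}{\mu+1}\pa_X^2B_{4,0}=2\alpha\pa_T^2|A|^2 .
\]
By Eq.~\eqref{Pi} we may take $B_{4,0}=\alpha(1+\rho)\Pi$. The coefficient of type $(7,0)$ is removed by $B_{7,0}$, since $\lambda_\sigma\neq0$. By induction, $B_{l,j}$ has parity $(-1)^{l-j}$ in $X$. As $\phi$ is even and $\sigma$ is odd under $n\mapsto-1-n$, the function $\Psi$ is even. The rest of the proof of Lemma~\ref{lem:app} is unchanged.

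\emph{Resonances.} Let $S$ be the shift and $J=D+1+\mu$. Then $J^2=\mu(S^2+S^{-2})+1+\mu^2$. At frequency $\omega$ it follows that
\begin{equation}\label{adj}
P\Lambda=2\Delta(\omega)-S^2-S^{-2},\qquad \Lambda=\frac{J+1+\mu-\omega^2}{\mu},\qquad
\Delta(\omega)=1-\frac{1+\mu}{\mu}\,\omega^2+\frac{\omega^4}{2\mu}.
\end{equation}
The curve $\cC$ is again $\cos\theta=\Delta(\omega)$. Fact (a) holds, with the six edge frequencies $\pm\sqrt2$, $\pm\sqrt{2\mu}$ and $\pm\sqrt{2+2\mu}$.

Two points $(\theta,a)$ and $(\theta+\pi,-b)$ with $a+b=\omega_0$ can both lie on $\cC$ only if $\Delta(a)+\Delta(b)=0$. Using $a^2+b^2=2\mu-2ab$, we find
\begin{equation}\label{res}
\Delta(a)+\Delta(b)=\frac{ab}{\mu}\big(ab-2(\mu-1)\big).
\end{equation}
The root $ab=0$ is the one described in (b). Since $ab\le\omega_0^2/4=\mu/2$, the other root occurs exactly when $\mu\le4/3$, that is, when $\rho\ge3/4$. In that case
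\begin{equation}\label{ab}
a,b=\tfrac12\big(\sqrt{2\mu}\pm\sqrt{8-6\mu}\big)\in(0,\sqrt2),
\end{equation}
because the larger value equals $\sqrt2$ at $\mu=1$ and decreases with $\mu$. Both frequencies then lie strictly inside the acoustic band. Thus (b) holds for $\rho<3/4$, and it holds for every $\rho<1$ when one of the two points is an edge.

\emph{The Green operators.} The operators $D$ and $\Lambda$ couple only the wavenumbers $k$ and $k+\pi$, which have the same $\theta$. Symbols are therefore $2\times2$ matrices that commute with functions of $(\theta,\omega)$. Multiplication by $\phi$ shifts $\theta$ by $\pi$. The proof of Lemma~\ref{lem:lin} and the fixed point argument apply with matrix norms in place of absolute values.

In the driven case take $w=e^{\Gamma X/2}$, so that $w^{-1}S^2w$ has the symbol $v$. Define $R_\ell$ and $d_\ell$ as in Sec.~\ref{sec:driven}, with the new $\Delta$, and put
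\[
G=-(w^{-1}\Lambda w)\,vR_1R_2,\qquad \fm=1+\frac{\omega^2(1+\omega^2)}{d_1d_2}.
\]
By Eq.~\eqref{adj}, $P_wG$ has the same form as before. The factor $1+\omega^2$ accounts for the size of $\Lambda$, and $\fm$ is bounded for large $\omega$ because $\Delta$ is quartic. The estimates of Sec.~\ref{sec:driven} used only (a), Eqs.~\eqref{d1}--\eqref{d3}, and (b) at the edges. Hence (G1)--(G3) hold for every $\rho<1$. The proof of Corollary~\ref{cor:rest} applies with the recursion started from $f_{-1}=f_0$. This proves (i).

In the free case, the symbol of $-D$ is Hermitian with eigenvalues $\varpi_\mp^2$. By the spectral theorem, $G=P_w^{-1}$ satisfies (G1) and (G2) with
\[
\fm=1+\sum_\pm\frac{\varpi_\pm(\theta)}{\big||\omega|-\varpi_\pm(\theta)\big|+\gamma}.
\]
We apply the argument of Sec.~\ref{sec:free} to each pair of branches. For $\rho<3/4$, fact (b) shows that $\mathcal D$ is small only if one wave is acoustic with wavenumber near $0$ and the other is optical with wavenumber near $\pi$. There $\varpi_-(\theta)\ge c|\theta|$ and $|\varpi_+(\pi+\theta)-\omega_0|\le C\theta^2$. So Eq.~\eqref{transp} and (G3) follow as before. This proves (ii). \hfill$\square$

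\subsection{The Role of the Mass Ratio}

Three-wave resonances are known to occur in diatomic chains \cite{Pezzi}, and such resonances can invalidate the NLS approximation \cite{Schn05}. The one in Eq.~\eqref{ab} lets the carrier decay into two acoustic waves.

\begin{proposition}\label{prop:inst}
Let $3/4\le\rho<1$ and $K_3\neq0$. The linearization of the infinite diatomic lattice about $Y$ has a solution that is bounded in $n$ and grows in time at the exponential rate
\[
\eps\,|K_3|\sqrt{\frac{2(1-\rho)(3-\rho)}{\rho\,(7-\rho)}}+o(\eps).
\]
\end{proposition}

\begin{proof}
The linearized equation for the strain is $\ddot y=D\big[(1+4K_3\eps\phi\cos\Omega t+\OO(\eps^2))\,y\big]$. Take $a,b$ from Eq.~\eqref{ab}, and choose $\theta\in(0,\pi)$ with $\cos\theta=\Delta(a)$. The Bloch waves with wavenumbers $\theta$ and $\theta+\pi$ span a four-dimensional invariant space. On it we have a periodic linear system that is diagonalizable at $\eps=0$. The first-order splitting of its Floquet multipliers is therefore given by the averaged equations. By Eq.~\eqref{res}, these couple the waves $(\theta,a)$ and $(\theta+\pi,-b)$ to each other and to no other wave.

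Take the bonds $(2m-1,2m)$ as the $m$th cell, on which $\phi=(-1)^m$. The unit acoustic eigenvectors of the two waves are $(1,z/|z|)/\sqrt2$ and $(1,z'/|z'|)/\sqrt2$, where $z=1+\mu e^{i\theta}$ and $z'=1-\mu e^{i\theta}$. Let $\kappa$ be their inner product. The averaged equations for the two amplitudes are
\[
\dot c_1=i\eps K_3\,a\,\kappa\,c_2,\qquad \dot c_2=-i\eps K_3\,b\,\bar\kappa\,c_1,
\]
with growth rate $\eps|K_3||\kappa|\sqrt{ab}$. Here $ab=2(\mu-1)$ and $|zz'|=(1+\mu-a^2)(1+\mu-b^2)=(\mu-1)(7\mu-1)$. Hence
\[
|\kappa|^2=\frac12\Big(1+\frac{1-\mu^2}{|zz'|}\Big)=\frac{3\mu-1}{7\mu-1},
\]
and substituting $\mu=1/\rho$ gives the stated rate.
\end{proof}

Modulational instability has a growth rate $\OO(\eps^2)$. For $\rho\ge3/4$, by contrast, the linearized flow amplifies some perturbations by a factor $e^{c/\eps}$ during the formation of the rogue wave. The restriction in Theorem~\ref{thm:dimer}(ii) thus marks a real change in the dynamics, although it does not rule out special solutions. The driven chain is not affected, since the two acoustic waves cross it in a time $\OO(1/\eps)$.

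\section{Discussion and future directions}\label{sec:end}

We have shown that the rogue waves proposed in \cite{CLKC} exist as exact solutions of both lattices, at every order. In a boundary-driven chain they emerge from the periodic background and return to it completely, so the break-up seen in simulations is not forced by non-integrability. The drive is given up to $\OO(\eps^3)$ by $f^{\rm app}$ at the boundary. In the granular crystal a single actuator suffices for every mass ratio, and the motion can begin and end at rest.

These are existence results. The background is unstable, so a small error in the drive or in the data will in general grow. In particular, we do not claim that leading-order initial data reproduce the solutions of Theorem~\ref{thm:free}. We have not estimated how small $\eps$ must be, nor the preparation time in Corollary~\ref{cor:rest}. Feedback stabilization and the inclusion of damping would be natural next steps towards an experiment.

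For the unforced infinite lattice our result covers only finite intervals of slow time. Whether that lattice has a rogue wave that returns to its background as $t\to\pm\infty$ remains open, as does the analogue of Theorem~\ref{thm:dimer}(ii) for $\rho\ge3/4$.

\begin{thebibliography}{99}
\bibitem{Kharif} C. Kharif, E. Pelinovsky, and A. Slunyaev, \emph{Rogue Waves in the Ocean} (Springer, 2009).
\bibitem{Peregrine} D. H. Peregrine, J. Austral. Math. Soc. B \textbf{25}, 16 (1983).
\bibitem{Kibler} B. Kibler \emph{et al.}, Nature Phys. \textbf{6}, 790 (2010).
\bibitem{Chabchoub} A. Chabchoub, N. P. Hoffmann, and N. Akhmediev, Phys. Rev. Lett. \textbf{106}, 204502 (2011).
\bibitem{AAS} N. Akhmediev, A. Ankiewicz, and J. M. Soto-Crespo, Phys. Rev. E \textbf{80}, 026601 (2009).
\bibitem{OY} Y. Ohta and J. Yang, Proc. R. Soc. A \textbf{468}, 1716 (2012); arXiv:1110.5873.
\bibitem{BLM} D. Bilman, L. Ling, and P. D. Miller, Duke Math. J. \textbf{169}, 671 (2020); arXiv:1806.00545.
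\bibitem{Nesterenko} V. F. Nesterenko, \emph{Dynamics of Heterogeneous Materials} (Springer, 2001).
\bibitem{review} C. Chong, M. A. Porter, P. G. Kevrekidis, and C. Daraio, J. Phys.: Condens. Matter \textbf{29}, 413003 (2017).
\bibitem{CLKC} E. G. Charalampidis, J. Lee, P. G. Kevrekidis, and C. Chong, Phys. Rev. E \textbf{98}, 032903 (2018); arXiv:1801.06086.
\bibitem{Miyazawa22} Y. Miyazawa, C. Chong, P. G. Kevrekidis, and J. Yang, Phys. Rev. E \textbf{105}, 034202 (2022).
\bibitem{Yang26} S. Yang, W. Sun, L. Liu, and P. G. Kevrekidis, arXiv:2606.18622.
\bibitem{Miyazawa26} Y. Miyazawa, C. Chong, P. G. Kevrekidis, and J. Yang, arXiv:2605.18518.
\bibitem{Ward} C. B. Ward, P. G. Kevrekidis, and N. Whitaker, arXiv:1712.03292.
\bibitem{Schn10} G. Schneider, Appl. Anal. \textbf{89}, 1523 (2010).
\bibitem{CCPS} M. Chirilus-Bruckner, C. Chong, O. Prill, and G. Schneider, Discrete Contin. Dyn. Syst. S \textbf{5}, 879 (2012).
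\bibitem{Su} Q. Su, arXiv:1901.04083.
\bibitem{ST25} G. Schneider and N. Thorin, arXiv:2507.01632.
\bibitem{ST26} G. Schneider and N. Thorin, arXiv:2611.24514.
\bibitem{James} G. James, J. Nonlinear Sci. \textbf{13}, 27 (2003).
\bibitem{Hormander} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators II} (Springer, 1983), Chap.~10.
\bibitem{CL} M. Colin and D. Lannes, SIAM J. Math. Anal. \textbf{41}, 708 (2009).
\bibitem{Bourgain} J. Bourgain, Geom. Funct. Anal. \textbf{3}, 107 (1993).
\bibitem{Fliess} M. Fliess, J. L\'evine, P. Martin, and P. Rouchon, Int. J. Control \textbf{61}, 1327 (1995).
\bibitem{MRR} P. Martin, L. Rosier, and P. Rouchon, arXiv:1705.01052.
\bibitem{Pezzi} A. Pezzi, G. Deng, Y. Lvov, M. Lorenzo, and M. Onorato, arXiv:2103.08336.
\bibitem{Schn05} G. Schneider, J. Differential Equations \textbf{216}, 354 (2005).
\end{thebibliography}

\end{document}
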